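\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{nosep}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Subi}{\mathrm{Sub}_{[\infty]}}
\newcommand{\PK}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\rkCB}{\mathrm{rk}_{\mathrm{CB}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\backslash}
\newcommand{\inv}{^{-1}}
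\newcommand{\one}{\mathbf 1}

\title{On the space of subgroups of one-relator groups:\\ perfect kernel and Cantor-Bendixson rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Cantor-Bendixson decomposition of the space of subgroups of every finitely generated one-relator group. If the group is not solvable, a subgroup lies outside the perfect kernel exactly when it is finitely generated and maximal up to finite index. The Cantor-Bendixson rank is then at most three, and we characterize the groups for which it equals three. The same results hold for free-by-cyclic groups and for ascending HNN extensions of finitely generated free groups. For two large families we also show that the action by conjugation on the perfect kernel is highly topologically transitive.
\end{abstract}

{\small\noindent\textbf{MSC-classification:} 20E06; 20E07; 20F05; 20F65; 37B05.}

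\tableofcontents

\section{Introduction and presentation of the results}

A \textbf{one-relator group} is a group with a presentation $\la S\mid w\ra$, where $S$ is finite. Free groups, surface groups and the Baumslag-Solitar groups $\BS(m,n)=\la b,t\mid tb^mt\inv=b^n\ra$ are examples. A closely related family consists of the \textbf{mapping tori}
\begin{equation}\label{eq:torus}
\la F,t\mid t\inv ft=\varphi(f)\text{ for all }f\in F\ra,
\end{equation}
where $F$ is a finitely generated free group and $\varphi\colon F\to F$ is an injective endomorphism.

In both families finitely generated subgroups are finitely presented \cite{JL,FH}. The position of these subgroups in the ambient group is much harder to describe: they need not be separable, undistorted or stable under intersection. We show that the space of all subgroups nevertheless has a simple structure, which is the same throughout the two families.

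\subsection{The perfect kernel}

The set $\Sub(\Gamma)$ of subgroups of a countable group $\Gamma$ is closed in $\{0,1\}^\Gamma$. Its \textbf{perfect kernel} $\PK(\Gamma)$ is the set of subgroups all of whose neighborhoods are uncountable. When $\Gamma$ is finitely generated, $\PK(\Gamma)$ is contained in the set $\Subi(\Gamma)$ of infinite index subgroups.

The solvable members of our two families are the cyclic groups and the groups $\BS(1,n)$. They have countably many subgroups \cite[Corollary 8.4]{BLT}, so their perfect kernel is empty. For the other members the answer involves the following notion. We call $\Lambda\leq\Gamma$ \textbf{quasi-maximal} if every intermediate subgroup $\Lambda\leq\Lambda'\leq\Gamma$ satisfies
\[
[\Lambda':\Lambda]<\infty\quad\text{or}\quad[\Gamma:\Lambda']<\infty .
\]
Finite index subgroups are quasi-maximal, and so are the kernels of epimorphisms onto $\Z$.

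\begin{theoremintro}[Perfect kernel]\label{thm:A}
Let $\Gamma$ be a non-solvable one-relator group or a non-solvable mapping torus. For $\Lambda\leq\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\Lambda\notin\PK(\Gamma)$;
\item $\Lambda$ is finitely generated and quasi-maximal;
\item every subgroup of $\Gamma$ containing $\Lambda$ is finitely generated.
\end{enumerate}
If $\Gamma=\la S\mid w\ra$ has torsion or if $|S|\geq3$, then $\PK(\Gamma)=\Subi(\Gamma)$.
\end{theoremintro}

In particular, every infinitely generated subgroup lies in the perfect kernel. One also gets a purely algebraic dichotomy. A finitely generated subgroup $\Lambda$ is contained in continuum many subgroups as soon as there is a single chain $\Lambda<\Lambda'<\Gamma$ with both indices infinite.

Several cases of Theorem~\ref{thm:A} were known. Carderi, Gaboriau, Le Ma\^itre and Stalder computed the perfect kernel of $\BS(m,n)$ \cite{CGLS}; their paper is the starting point of this one. Bontemps extended their result to generalized Baumslag-Solitar groups \cite{Bo}, and we use her theorem for these groups. Azuelos and Gaboriau proved that $\PK=\Subi$ for locally quasiconvex non-elementary hyperbolic groups, and for finitely generated LERF groups with positive first $\ell^2$-Betti number \cite{AG}. By a theorem of Linton \cite{Li}, this covers the relators whose primitivity rank is not $2$. Azuelos and Gaboriau also treated the subgroups that act with infinite quotient on a suitable tree. The main difficulty in Theorem~\ref{thm:A} comes from the torsion-free two-generator groups and the mapping tori, where infinite index subgroups can act cocompactly on the natural trees.

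\subsection{The Cantor-Bendixson rank}

Removing the isolated points of $\Sub(\Gamma)$ and iterating, transfinitely if necessary, one reaches $\PK(\Gamma)$. The number of steps is the \textbf{Cantor-Bendixson rank} $\rkCB(\Gamma)$.

\begin{theoremintro}[Cantor-Bendixson rank]\label{thm:B}
Let $\Gamma$ be as in Theorem~\ref{thm:A}. Then $\rkCB(\Gamma)\leq3$. Equality holds if and only if a finite index subgroup of $\Gamma$ surjects onto the infinite dihedral group with finitely generated kernel.
\end{theoremintro}

The values $1$, $2$ and $3$ are taken by $\BS(2,3)$, $\BS(2,2)$ and $\BS(2,-2)$ respectively (Remark~\ref{rem:values}). For closed hyperbolic $3$-manifold groups the rank is $2$ or $3$ \cite{AG}. That result rests on the tameness and covering theorems, which classify the finitely generated subgroups. We use no classification of this kind.

\subsection{Dynamics on the perfect kernel}

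The group $\Gamma$ acts on $\PK(\Gamma)$ by conjugation. This action is \textbf{highly topologically transitive} if the diagonal action on $\PK(\Gamma)^r$ has a dense orbit for every $r\geq1$. For Baumslag-Solitar groups, the phenotype of \cite{CGLS} splits the perfect kernel into infinitely many invariant pieces, all but one of them open. In the following cases no such invariant exists.

\begin{theoremintro}\label{thm:C}
Let $\Gamma$ be as in Theorem~\ref{thm:A}. Assume that one of the following holds:
\begin{enumerate}
\item $\Gamma=\la S\mid w\ra$ has torsion or $|S|\geq3$;
\item $\Gamma$ splits non-trivially over $\Z$ and is not a generalized Baumslag-Solitar group.
\end{enumerate}
Then the action of $\Gamma$ on $\PK(\Gamma)$ is highly topologically transitive.
\end{theoremintro}

Unlike Theorems~\ref{thm:A} and~\ref{thm:B}, this statement does not cover all one-relator groups. We leave open the dynamics for the torsion-free two-generator groups that do not split over $\Z$.

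\subsection{An example: the Burns-Karrass-Solitar group}

In a Baumslag-Solitar group or a closed hyperbolic $3$-manifold group, an infinite index subgroup outside the perfect kernel (if the latter is non-empty) is commensurable with a virtual fiber. One cannot replace quasi-maximal subgroups by virtual fibers in Theorem~\ref{thm:A}. Indeed, the group $\la a,s\mid[a,s\inv as]\ra$ of \cite{BKS} has a finitely generated maximal subgroup of infinite index (Proposition~\ref{prop:example}). This subgroup is an isolated point of the space of subgroups.

\subsection{Some ideas on the techniques of proofs}

We sort the finitely generated subgroups $H$ containing a given subgroup $\Lambda$ according to their first $\ell^2$-Betti number $\beta(H)$.

Suppose that $\beta(H)>0$. We show that $H$ is not a finite union of double cosets of two infinite index subgroups with finite $\beta$ (Lemma~\ref{lem:double}). The proof trivializes a cocycle on a sparse random family of cosets and glues the trivializations together. It builds on the work of Peterson and Thom \cite{PT}; random families of cosets are also used in \cite{PW}, and Shusterman proved a related statement for LERF groups \cite{Sh}. The lemma forces the infinite index subgroups of $H$ into $\PK(H)$.

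Suppose that $\beta(H)=0$ and that $H$ has infinite index. We show that all the subgroups of $H$ lie in $\PK(\Gamma)$ (Theorem~\ref{thm:null}). This is the core of the paper. For a non-ascending Magnus splitting, we apply the double coset lemma inside the kernel of $\Gamma\to\Z$, whose first $\ell^2$-Betti number is usually positive although that of $\Gamma$ is zero. For a mapping torus, we either enlarge $H$ to a subgroup with $\beta>0$ or construct a new splitting adapted to $H$.

Hence, if $\Lambda\notin\PK(\Gamma)$, every such $H$ of infinite index is a finite extension of $\Lambda$. The integrality of $\beta$ bounds the index of these extensions.

\section{Preliminaries and notations}

\subsection{Space of subgroups}

We use the following facts without comment. The set $\PK(\Gamma)$ is closed and invariant under conjugation. If $\Gamma'\leq\Gamma$, then $\PK(\Gamma')\subseteq\PK(\Gamma)$. Every subgroup is a limit of its finitely generated subgroups. If $\Lambda$ is finitely generated, the subgroups containing $\Lambda$ form a clopen neighborhood of $\Lambda$. If $\Gamma$ is finitely generated, its finite index subgroups are isolated.

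\subsection{Bass-Serre theory}

Actions on trees are without inversion. An action is \textbf{minimal} if no proper subtree is invariant, and \textbf{irreducible} if some non-abelian free subgroup acts freely. An HNN extension with base $L$ and associated subgroups $A,B$ is \textbf{ascending} if $A=L$ or $B=L$. Otherwise, the action on its Bass-Serre tree is minimal and irreducible.

\begin{theorem}[Bieri-Strebel \cite{BS}, Dunwoody {\cite[VI.4]{DD}}]\label{thm:split}
Let $\Gamma$ be finitely presented.
\begin{enumerate}
\item For every epimorphism $\psi\colon\Gamma\to\Z$, the group $\Gamma$ is an HNN extension whose base and associated subgroups are finitely generated and lie in $\ker\psi$, and whose stable letter $t$ satisfies $\psi(t)=1$.
\item For every $\Gamma$-tree $T_0$, there are a $\Gamma$-tree $T$ with finitely generated edge stabilizers and an equivariant map $T\to T_0$.
\end{enumerate}
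\end{theorem}

\begin{theorem}[Azuelos-Gaboriau \cite{AG}]\label{thm:AG}
Let a countable group $\Gamma$ act minimally and irreducibly on a tree $T$. Assume that the stabilizers of two edges have finite intersection. Then the closure of $\{\Lambda\leq\Gamma\colon\Lambda\bs T\text{ is infinite}\}$ is contained in $\PK(\Gamma)$. If the action on $T$ is faithful, then the action on this closure is highly topologically transitive.
\end{theorem}

A \textbf{generalized Baumslag-Solitar group} (GBS group) is the fundamental group of a finite graph of infinite cyclic groups. If it is not amenable and the graph of groups is reduced, the action on the Bass-Serre tree is minimal and irreducible.

\begin{theorem}[Kropholler {\cite[Theorem C]{Kr}}, Bontemps \cite{Bo}]\label{thm:GBS}\
\begin{enumerate}
\item A finitely generated group of cohomological dimension $2$ that commensurates an infinite cyclic subgroup is a GBS group.
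\item Let $\Gamma$ be a non-amenable GBS group, given by a reduced graph of groups with Bass-Serre tree $T$. Then $\PK(\Gamma)=\{\Lambda\leq\Gamma\colon\Lambda\bs T\text{ is infinite}\}$.
\end{enumerate}
\end{theorem}

We also need these classical facts about a free group $F$ (see \cite{LS}).
\begin{itemize}
\item (M.~Hall) A finitely generated subgroup is a free factor of a finite index subgroup, if $F$ is finitely generated.
\item (Kurosh) If $P$ is a free factor of $F$ and $P\leq W\leq F$, then $P$ is a free factor of $W$.
\item (Howson) The rank of $P\cap W$ is bounded in terms of the ranks of $P$ and $W$. If $W$ is finitely generated, only finitely many double cosets $WvW$ satisfy $W\cap v\inv Wv\neq1$.
\item (Takahasi, Higman) An ascending chain of subgroups of bounded rank stabilizes.
\end{itemize}

\subsection{\texorpdfstring{$\ell^2$}{l2}-Betti numbers}

We write $\beta(\Gamma)$ for the first $\ell^2$-Betti number of $\Gamma$, and refer to \cite{Lu} for the following properties.
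\begin{itemize}
\item If $\Gamma$ is generated by $d$ elements, then $\beta(\Gamma)\leq d$. A free group of rank $d\geq1$ has $\beta=d-1$.
\item If $\Gamma'\leq\Gamma$ has finite index, then $\beta(\Gamma')=[\Gamma:\Gamma']\,\beta(\Gamma)$.
\item For an increasing union, $\beta(\bigcup_n\Gamma_n)\leq\liminf_n\beta(\Gamma_n)$.
\item A free product of two infinite groups has $\beta>0$.
\item The $\ell^2$-Euler characteristic $\chi$ satisfies the usual formulas for amalgams and HNN extensions.
\end{itemize}
Dicks and Linnell \cite{DL} proved that an infinite group $\la S\mid w^m\ra$, with $w\neq1$ not a proper power, has $\beta=|S|-1-1/m$, and that its higher $\ell^2$-Betti numbers vanish. So a non-solvable one-relator group has $\beta>0$, unless it is torsion-free and $|S|=2$.

\begin{definition}
A group is \textbf{admissible} if each of its non-trivial finitely generated subgroups is finitely presented, surjects onto $\Z$, has cohomological dimension at most $2$, and has vanishing second $\ell^2$-Betti number.
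\end{definition}

Torsion-free one-relator groups and mapping tori are admissible. Their presentation complexes are aspherical, and their second $\ell^2$-Betti numbers vanish \cite{DL,Lu}. This vanishing passes to subgroups, since it holds in the top dimension. Finitely generated subgroups are finitely presented by \cite{JL,FH}. Local indicability is a theorem of Brodski\u{\i} and Howie \cite{Ho} for one-relator groups; it is clear for mapping tori, which are (locally free)-by-$\Z$.

Locally indicable groups satisfy the strong Atiyah conjecture \cite{JLA}. Thus every non-trivial finitely generated subgroup $H$ of an admissible group satisfies
\begin{equation}\label{eq:integer}
\beta(H)=-\chi(H)\in\Z_{\geq0}.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $H$ be finitely generated and admissible, with $\beta(H)=0$, and let $\psi\colon H\to\Z$ be a non-zero homomorphism. Then $\ker\psi$ is an increasing union of finitely generated subgroups $L_n$ with $\sup_n\beta(L_n)<\infty$. In particular $\beta(\ker\psi)<\infty$.
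\end{lemma}
\begin{proof}
Split $H$ as in Theorem~\ref{thm:split}, with base $L$, edge group $A$ and stable letter $t$. Since $\chi(H)=0$, we have $\chi(L)=\chi(A)$. The subgroup $L_n=\la t^{-i}Lt^i\colon|i|\leq n\ra$ is an amalgam of $2n+1$ copies of $L$ along $2n$ copies of $A$. Hence $\chi(L_n)=\chi(L)$, and \eqref{eq:integer} applies.
\end{proof}

\section{Groups with positive first \texorpdfstring{$\ell^2$}{l2}-Betti number}

\subsection{Double cosets}

Item 1 of the next lemma is due to Peterson and Thom \cite[Theorem 5.12]{PT}. We include it since the same argument gives both items.

\begin{lemma}[Double coset lemma]\label{lem:double}
Let $\Gamma$ be a countable group with $\beta(\Gamma)>0$. Let $P,Q$ be infinite index subgroups with $\beta(P),\beta(Q)<\infty$. Then:
\begin{enumerate}
\item $P\cap\gamma P\gamma\inv$ is finite for some $\gamma\in\Gamma$;
\item $P\bs\Gamma/Q$ is infinite.
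\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma$ act on $X=[0,1]^{\Gamma/P}\times[0,1]^{\Gamma/Q}$, with the product $\mu$ of the Lebesgue measures. Let $M=L^\infty(X)\rtimes\Gamma$, with trace $\tau$ and canonical unitaries $u_\gamma$. Let $\U$ be the algebra of operators affiliated with $M$. Dimensions are those of right $\U$-modules. If $\Delta\leq\Gamma$ preserves a Borel set $Y\subseteq X$, then
\begin{equation}\label{eq:dim}
\dim H^1(\Delta,\one_Y\U)=\mu(Y)\,\beta(\Delta).
\end{equation}
This is the description of $\beta$ in \cite[Section 2]{PT}, combined with induction along the trace-preserving inclusion of $L(\Delta)$ in $\one_YM\one_Y$ and with the compression formula for dimensions.

For $v,v'\in\U$, say that $v=v'$ \emph{on $Y$} if $\one_Yv=\one_Yv'$. A cocycle $c\colon\Gamma\to\U$ defines the affine action $\gamma\cdot v=u_\gamma v+c(\gamma)$, which has a fixed point if and only if $c$ is a coboundary. If $v=v'$ on $Y$, then $\gamma\cdot v=\gamma\cdot v'$ on $\gamma Y$.

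Fix $0<\varepsilon<1$. Let $Y$ (resp.\ $Z$) be the set of points whose coordinate at the coset $P$ (resp.\ $Q$) is less than $\varepsilon$. These sets have measure $\varepsilon$ and are invariant under $P$ and $Q$ respectively. Since the indices are infinite, the translates of $Y$ cover $X$ up to a null set, and so do those of $Z$. The class of $\one_Yc|_P$ in $H^1(P,\one_Y\U)$ vanishes if and only if there is $\xi\in\one_Y\U$ with
\begin{equation}\label{eq:xi}
a\cdot\xi=\xi\text{ on }Y\quad\text{for all }a\in P.
\end{equation}
Suppose that we can also show
\begin{equation}\label{eq:glue}
\gamma\cdot\xi=\gamma'\cdot\xi\text{ on }\gamma Y\cap\gamma'Y\quad\text{for all }\gamma,\gamma'\in\Gamma.
\end{equation}
The algebra $\U$ is complete for convergence in measure, so there is then a unique $v\in\U$ equal to $\gamma\cdot\xi$ on $\gamma Y$ for every $\gamma$. By uniqueness $v$ is fixed, and $c$ is a coboundary.

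\emph{Item 1.} Assume that $\Delta_\gamma=P\cap\gamma P\gamma\inv$ is infinite for all $\gamma$. If $\xi$ satisfies \eqref{eq:xi}, then $y=\one_{Y\cap\gamma Y}(\xi-\gamma\cdot\xi)$ satisfies $u_\delta y=y$ for all $\delta\in\Delta_\gamma$. The range projection $p$ of $y$ thus has trace $\tau(p)=\tau(u_\delta p)$, which tends to $0$ as $\delta\to\infty$. So $y=0$, and \eqref{eq:glue} follows. Therefore $H^1(\Gamma,\U)$ embeds in $H^1(P,\one_Y\U)$. By \eqref{eq:dim} we get $\beta(\Gamma)\leq\varepsilon\beta(P)$ for every $\varepsilon$, a contradiction.

\emph{Item 2.} Assume that $\Gamma=PEQ$ with $E$ finite. Let $\mathcal W$ be the module of triples $(c,\xi,\eta)$, where $c$ is a cocycle, $\xi\in\one_Y\U$ satisfies \eqref{eq:xi}, and $\eta\in\one_Z\U$ satisfies the analogous condition for $Q$ on $Z$. By \eqref{eq:dim}, the image of $\mathcal W$ in $H^1(\Gamma,\U)$ has codimension at most $\varepsilon(\beta(P)+\beta(Q))$. Consider the $\U$-linear map
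\[
\mathcal W\to\bigoplus_{e\in E}\one_{Y\cap eZ}\U,\qquad(c,\xi,\eta)\mapsto\big(\one_{Y\cap eZ}(\xi-e\cdot\eta)\big)_{e\in E}.
\]
Its target has dimension at most $\varepsilon|E|$. Let $(c,\xi,\eta)$ be in its kernel. Given $\gamma,\delta\in\Gamma$, write $\gamma\inv\delta=aeb$ with $a\in P$, $e\in E$ and $b\in Q$. Applying $\gamma a$ to the equality $\xi=e\cdot\eta$ on $Y\cap eZ$, we get
\[
\gamma\cdot\xi=\delta\cdot\eta\quad\text{on }\gamma Y\cap\delta Z.
\]
The sets $\delta Z$ cover $X$, so \eqref{eq:glue} holds and $c$ is a coboundary. Hence $\beta(\Gamma)\leq\varepsilon(\beta(P)+\beta(Q)+|E|)$ for every $\varepsilon$, a contradiction.
\end{proof}

\subsection{The perfect kernel when \texorpdfstring{$\beta>0$}{beta is positive}}

The choice of the tree in the next proof follows Osin \cite{Os}.

\begin{proposition}\label{prop:positive}
Let $\Gamma$ be a finitely presented group that surjects onto $\Z$ and satisfies $\beta(\Gamma)>0$. Then $\PK(\Gamma)=\Subi(\Gamma)$. If $\Gamma$ has no non-trivial finite normal subgroup, its action on $\PK(\Gamma)$ is highly topologically transitive.
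\end{proposition}
\begin{proof}
Split $\Gamma$ as in Theorem~\ref{thm:split}, with base $L$, edge group $A$, stable letter $t$ and tree $T$. If the extension were ascending, then $\la L,t^k\ra$ would have index $k$ and a number of generators bounded independently of $k$. This would force $\beta(\Gamma)=0$. So the action on $T$ is minimal and irreducible.

The subgroup $A$ is finitely generated and has infinite index. By Lemma~\ref{lem:double}, two edge stabilizers have finite intersection, and $\Lambda\bs\Gamma/A$ is infinite for every finitely generated $\Lambda\in\Subi(\Gamma)$. So the closure appearing in Theorem~\ref{thm:AG} is $\Subi(\Gamma)$. The kernel of the action on $T$ is finite and normal. Both claims now follow from that theorem.
\end{proof}

\begin{remark}\label{rem:enlarge}
Let $\Gamma$ be admissible, and let $H\leq H^+\leq\Gamma$ be finitely generated with $\beta(H)=0<\beta(H^+)$. Then $H$ has infinite index in $H^+$, so
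\[
\Sub(H)\subseteq\PK(H^+)\subseteq\PK(\Gamma).
\]
\end{remark}

\section{Subgroups with vanishing first \texorpdfstring{$\ell^2$}{l2}-Betti number}

This section is devoted to the following statement.

\begin{theorem}\label{thm:null}
Let $\Gamma$ be a non-solvable group that is either a torsion-free one-relator group on two generators or a mapping torus. Let $H$ be a finitely generated subgroup of infinite index with $\beta(H)=0$. Then $\Sub(H)\subseteq\PK(\Gamma)$.
\end{theorem}

\subsection{Trees with cyclic stabilizers}

\begin{lemma}\label{lem:cyclic}
Let a torsion-free group $\Gamma$ act minimally and irreducibly on a tree $T$ with infinite cyclic edge stabilizers. If $H\leq\Gamma$ has infinite index and $\beta(H)=0$, then $H\bs T$ is infinite.
\end{lemma}
\begin{proof}
Assume that $H\bs T$ is finite. The tree $T$ has no leaf, so it contains points arbitrarily far from any proper subtree. Hence $H$ acts minimally. As $T$ is not a line, $H$ is not cyclic. If some edge had trivial stabilizer in $H$, then $H$ would be a free product of two infinite groups, and $\beta(H)$ would be positive. So $H$ meets each edge stabilizer in a finite index subgroup. Thus an edge stabilizer has finitely many orbits on $H\bs\Gamma$, all of them finite. This contradicts $[\Gamma:H]=\infty$.
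\end{proof}

The argument for the next lemma is that of \cite[Lemma 2.1]{NB}.

\begin{lemma}\label{lem:commensurated}
Let a finitely generated admissible group $\Gamma$ act minimally and irreducibly on a tree $T$. Assume that the stabilizers of two edges have cyclic intersection. Then either the stabilizers of two edges have trivial intersection, or $\Gamma$ is a non-amenable GBS group.
\end{lemma}
\begin{proof}
Assume that every segment has non-trivial pointwise stabilizer, and let $I$ be a segment whose pointwise stabilizer $C$ is cyclic. Two translates of $I$ that lie in a common segment have commensurable stabilizers. By minimality and irreducibility, $I$ lies on the axis of a hyperbolic element $h$. Let $h^+$ be its attracting end, and let $\gamma\in\Gamma$. For large $n$, the segments $h^nI$ and $\gamma h^nI$ lie on the line joining $h^+$ to $\gamma h^+$, or on a common ray if these ends coincide. So the stabilizers of $I$, $h^nI$, $\gamma h^nI$ and $\gamma I$ are commensurable. Hence $\Gamma$ commensurates $C$. It contains a non-abelian free group, so it is neither amenable nor free, and Theorem~\ref{thm:GBS} applies.
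\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\Gamma$ and $T$ be as in Lemma~\ref{lem:commensurated}. If $H\leq\Gamma$ satisfies $\beta(H)=0$ and $H\bs T$ is infinite, then $\Sub(H)\subseteq\PK(\Gamma)$.
\end{lemma}
\begin{proof}
In the first case of Lemma~\ref{lem:commensurated}, apply Theorem~\ref{thm:AG}. In the second case, note that $H$ has infinite index because $\Gamma\bs T$ is finite. By Lemma~\ref{lem:cyclic}, $H$ acts with infinite quotient on the tree of a reduced GBS decomposition. So do its subgroups, and Theorem~\ref{thm:GBS} applies.
\end{proof}

\subsection{Mapping tori}

Let $\Gamma$ be given by \eqref{eq:torus}. Define $\psi\colon\Gamma\to\Z$ by $\psi(t)=1$ and $\psi(F)=0$, so that $\ker\psi=\bigcup_{n\geq0}t^nFt^{-n}$. We call $W\leq F$ \textbf{invariant} if $\varphi(W)\leq W$. In that case $\la W,t\ra$ is the mapping torus of $\varphi|_W$. It has finite index in $\Gamma$ whenever $W$ has finite index in $F$.

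\begin{lemma}\label{lem:fg}
If $H\leq\Gamma$ is finitely generated, contains $t$ and satisfies $\beta(H)=0$, then $H\cap F$ is finitely generated.
\end{lemma}
\begin{proof}
Write $H\cap\ker\psi=\bigcup_nL_n$ as in Lemma~\ref{lem:kernel}. Each $L_n$ lies in a free group $t^jFt^{-j}$ that contains $F$. So the $L_n$ are free of bounded rank, and the $L_n\cap F$ have bounded rank by Howson's theorem. This ascending chain of subgroups of $F$ stabilizes, and its union is $H\cap F$.
\end{proof}

\begin{proposition}\label{prop:torus}
Theorem~\ref{thm:null} holds for mapping tori.
\end{proposition}
\begin{proof}
Since $\Gamma$ is not solvable, $F$ is not abelian. If $\psi(H)=0$, then $H$ lies in a conjugate of $F$ and Remark~\ref{rem:enlarge} applies. So assume that $\psi(H)=m\Z$ with $m\geq1$. We may replace $\Gamma$ by any finite index subgroup containing $H$. Such a subgroup still contains a non-abelian free group.

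\medskip\noindent\textbf{Step 1: reduction to a free factor.}
After conjugating $H$ by a power of $t$, we may assume that it contains an element $s\in t^mF$. The finite index subgroup $\psi\inv(m\Z)=\la F,s\ra$ is the mapping torus of $f\mapsto s\inv fs$. So we may assume that $t\in H$. Put $P=H\cap F$. Then $H=\la P,t\ra$ and $\varphi\inv(P)=P$, and $P$ is finitely generated by Lemma~\ref{lem:fg}.

By Hall's theorem, $P$ is a free factor of a finite index subgroup $U_0\leq F$. The subgroups $\varphi^{-n}(U_0)$, $n\geq0$, have index at most $[F:U_0]$, so there are finitely many of them (this device also appears in \cite{Mu}). Their intersection is an invariant finite index subgroup, and it has $P$ as a free factor by Kurosh's theorem. Replacing $F$ by it, we may assume that $P$ is a free factor of $F$.

Next consider the finitely generated invariant subgroups $W$ with $P\leq W\leq F$ and $\la W,t\ra=\Gamma$. Replace $F$ by one of minimal rank. We have $F=P*C$, and $C\neq1$ because $H\neq\Gamma$. The subgroup $\la P,\varphi(F)\ra=\la P,\varphi(C)\ra$ is one of the subgroups $W$ just considered, so its rank is at least $\mathrm{rank}(P)+\mathrm{rank}(C)$. As free groups of finite rank are Hopfian, it is the free product $P*\varphi(C)$, that is, the amalgam $P*_{\varphi(P)}\varphi(F)$. The normal form theorem gives
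\begin{equation}\label{eq:amalgam}
\la P,\varphi(W)\ra=P*_{\varphi(P)}\varphi(W)\qquad\text{whenever }P\leq W\leq F.
\end{equation}
Finally, let $U\leq F$ be generated by the squares and the conjugates of $P$. It is a proper invariant subgroup of finite index containing $P$.

\medskip\noindent\textbf{Step 2: the case where $\varphi$ is not surjective.}
We first find a finitely generated invariant subgroup $W\geq P$ in which $W_1=\la P,\varphi(W)\ra$ has infinite index.
\begin{itemize}
\item If $\varphi(P)=P$, take $W=F$. Then $W_1=\varphi(F)$ is a proper subgroup of $F$ of the same rank, so it has infinite index.
\item If $\varphi(P)\neq P$, take $W=U$. Choose $x\in P\smallsetminus\varphi(P)$ and $u\in\varphi(F)\smallsetminus\varphi(U)$. By normal forms in $P*_{\varphi(P)}\varphi(F)$, no positive power of $xu$ lies in $W_1=P*_{\varphi(P)}\varphi(U)$. So $W_1$ has infinite index in $F$, hence in $U$.
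\end{itemize}
By Hall's theorem there is $g\in W\smallsetminus\{1\}$ with $\la W_1,g\ra=W_1*\la g\ra$. We claim that for every $n\geq0$,
\begin{equation}\label{eq:free}
\la P,g,\varphi(g),\dots,\varphi^n(g)\ra=P*\la g\ra*\la\varphi(g)\ra*\dots*\la\varphi^n(g)\ra.
\end{equation}
This is clear for $n=0$. If it holds for $n$, then \eqref{eq:amalgam} shows that $P$ and $\varphi(g),\dots,\varphi^{n+1}(g)$ generate their free product. This subgroup lies in $W_1$, so the claim holds for $n+1$.

An element of the kernel of $H*\la g\ra\to\Gamma$ has zero image under $\psi$. After conjugation by a large power of $t$, it is a word in $P$ and in the $t^{-i}gt^i$ with $i\geq0$. It is therefore trivial by \eqref{eq:free}. So $\la H,g\ra\simeq H*\Z$ has $\beta>0$, and Remark~\ref{rem:enlarge} applies.

\medskip
From now on $\varphi$ is an automorphism, so $\varphi(P)=P$ and $\varphi(U)=U$. The rank of $U$ is larger than that of $F$. Replacing $F$ by $U$, we may assume that $C$ has rank at least $2$. Let $R$ be the normal closure of $P$ in $F$, and let $\bar\varphi$ be the automorphism induced on the non-abelian free group $Q=F/R$. By Remark~\ref{rem:enlarge}, we may assume that $\beta(\la H,E\ra)=0$ for every finite set $E\subseteq F$. Lemma~\ref{lem:fg} then shows that
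\begin{equation}\label{eq:WE}
W_E=\la P,\ \varphi^i(E)\colon i\in\Z\ra=\la H,E\ra\cap F\quad\text{is finitely generated.}
\end{equation}

\noindent\textbf{Step 3: $\bar\varphi$ has finite order.}
Let $(Q_d)_{d\geq1}$ be the lower central series of $Q$, and fix $d\geq2$. Take $u\in Q$ and $x\in Q_d\smallsetminus\{1\}$. By \eqref{eq:WE}, the $\bar\varphi$-orbits of $x$ and $u\inv xu$ generate a finitely generated subgroup $W\leq Q_d$. For $v=\bar\varphi^i(u)$, the intersection $W\cap v\inv Wv$ contains $\bar\varphi^i(u\inv xu)\neq1$. So the orbit of $u$ meets finitely many double cosets of $W$, hence finitely many cosets of $Q_d$.

It follows that $\bar\varphi$ has finite order on each $Q/Q_d$. Choose $k\geq1$ such that $\bar\varphi^k$ is trivial on $Q/Q_2$. The kernel of $\mathrm{Aut}(Q/Q_d)\to\mathrm{Aut}(Q/Q_2)$ is torsion-free, so $\bar\varphi^k$ is trivial on every $Q/Q_d$. Since $\bigcap_dQ_d=1$, we get $\bar\varphi^k=\mathrm{id}$.

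\medskip\noindent\textbf{Step 4: a splitting adapted to $H$.}
By Step 3, $\Gamma$ surjects onto $V=Q\rtimes\Z/k\Z$, with kernel $R\rtimes\la t^k\ra$. The image of $H$ is finite. The virtually free group $V$ acts minimally, with finite stabilizers, on an infinite tree $T_0$. Theorem~\ref{thm:split} provides a $\Gamma$-tree $T$ with finitely generated edge stabilizers and an equivariant map $T\to T_0$. The free group $C$ acts freely on $T_0$, hence on $T$. So $T$ is irreducible, and we may take it minimal. The map $T\to T_0$ is onto and $H\bs T_0$ is infinite, so $H\bs T$ is infinite.

Let $A$ be an edge stabilizer of $T$. Its image in $V$ is finite, so $A_0=A\cap(R\rtimes\la t^k\ra)$ is finitely generated. Thus $A_0\leq\la H,E\ra$ for some finite set $E\subseteq R$. Since $Q$ is torsion-free, $A\cap F=A_0\cap F\leq W_E$. The subgroup $W_E$ is finitely generated and lies in $R$, so it has infinite index in $F$. Lemma~\ref{lem:double} gives $u\in F$ with $W_E\cap uW_Eu\inv=1$. Then $A\cap uAu\inv$ meets $F=\ker\psi$ trivially, so it is cyclic. We conclude by Lemma~\ref{lem:criterion}.
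\end{proof}

\subsection{Two-generator one-relator groups}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
It remains to treat $\Gamma=\la a,t\mid w\ra$. If $w=1$, then $\beta(\Gamma)>0$ and Remark~\ref{rem:enlarge} applies. Otherwise, after an automorphism of the free group, we may assume that $w$ is cyclically reduced and that $t$ has exponent sum zero in $w$. Define $\psi\colon\Gamma\to\Z$ by $\psi(t)=1$ and $\psi(a)=0$, and put $N=\ker\psi$.

We recall the Magnus-Moldavanski\u{\i} splitting \cite[IV.5]{LS}. Set $a_i=t^{-i}at^i$. Up to conjugacy, $w$ is a cyclically reduced word $r$ in $a_0,\dots,a_k$ that involves $a_0$ and $a_k$. We have $k\geq1$, since $\Gamma$ is torsion-free and not cyclic. The group $\Gamma$ is an HNN extension of $L=\la a_0,\dots,a_k\mid r\ra$ along $A=\la a_0,\dots,a_{k-1}\ra$ and $B=\la a_1,\dots,a_k\ra$, which are free of rank $k$. Moreover
\[
N=\la a_i,\ i\in\Z\mid r_j,\ j\in\Z\ra,
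\]
where $r_j$ is obtained from $r$ by adding $j$ to all indices.

If the extension is ascending, $\Gamma$ is a mapping torus and Proposition~\ref{prop:torus} applies. So assume that the action on the Bass-Serre tree $T$ is irreducible. If $k=1$, we conclude by Lemmas~\ref{lem:cyclic} and~\ref{lem:criterion}.

Let $k\geq2$. We first compute $\beta(N)$, using cocycles with values in the algebra $\U$ of operators affiliated with $L(N)$. Such a cocycle $c$ is a family $(c(a_i))_{i\in\Z}$ that satisfies
\[
\sum_{i=j}^{j+k}\frac{\partial r_j}{\partial a_i}\,c(a_i)=0\qquad(j\in\Z),
\]
where the coefficients are Fox derivatives. By Weinbaum's theorem \cite{We}, no proper non-empty subword of $r$ is trivial in $L$. So the terms of the first and last coefficients do not cancel, and these coefficients are non-zero in $\Z[N]$. They are invertible in $\U$ by the Atiyah conjecture \cite{JLA}. Hence $c(a_0),\dots,c(a_{k-1})$ can be chosen freely, and they determine $c$. The coboundaries have dimension $1$, so
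\[
\beta(N)=k-1>0.
\]

The subgroup $A$ has infinite index in $N$, because $N$ contains the commutator subgroup of $\Gamma$, and hence an element that is hyperbolic on $T$. By Lemma~\ref{lem:double} applied in $N$, two edge stabilizers of $T$ have trivial intersection.

Assume that $H\bs T$ is finite, that is, that $H\bs\Gamma/A$ is finite. Then $\psi(H)\neq0$. Since $H$ has infinite index in $\Gamma$, the subgroup $H\cap N$ has infinite index in $N$. Lemma~\ref{lem:kernel} gives $\beta(H\cap N)<\infty$. But $(H\cap N)\bs N/A$ injects into $H\bs\Gamma/A$, so it is finite. This contradicts Lemma~\ref{lem:double}. Therefore $H\bs T$ is infinite, and Theorem~\ref{thm:AG} gives $\Sub(H)\subseteq\PK(\Gamma)$.
\end{proof}

\section{Perfect kernel and Cantor-Bendixson rank}

\subsection{The perfect kernel}

\begin{proposition}\label{prop:bound}
Let $\Gamma$ be as in Theorem~\ref{thm:null}, and let $\Lambda\notin\PK(\Gamma)$ be finitely generated and of infinite index. Then $\beta(\Lambda)>0$, and every infinite index subgroup $\Lambda'\geq\Lambda$ satisfies $[\Lambda':\Lambda]\leq\beta(\Lambda)$.
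\end{proposition}
\begin{proof}
Let $H\geq\Lambda$ be finitely generated and of infinite index in $\Gamma$. Since $\Lambda\notin\PK(\Gamma)$, Theorem~\ref{thm:null} shows that $\beta(H)>0$. This applies in particular to $H=\Lambda$. Since $\Lambda\notin\PK(H)$, Proposition~\ref{prop:positive} shows that $[H:\Lambda]<\infty$. By \eqref{eq:integer} we have $\beta(H)\geq1$, so
\[
[H:\Lambda]=\beta(\Lambda)/\beta(H)\leq\beta(\Lambda).
\]
The group $\Lambda'$ is an increasing union of such subgroups $H$, so it satisfies the same bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The implication $2\Rightarrow3$ is clear. If Item 3 holds, the subgroups containing $\Lambda$ form a countable neighborhood of $\Lambda$, so Item 1 holds.

Suppose that $\Gamma=\la S\mid w\ra$ has torsion or that $|S|\geq3$. Then $\Gamma$ surjects onto $\Z$ and $\beta(\Gamma)>0$, so $\PK(\Gamma)=\Subi(\Gamma)$ by Proposition~\ref{prop:positive}. This proves the last assertion, and also $1\Rightarrow2$ for these groups.

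In the other cases $\Gamma$ is as in Theorem~\ref{thm:null}. Let $\Lambda\notin\PK(\Gamma)$; we may assume that it has infinite index. Since $\PK(\Gamma)$ is closed, some finitely generated subgroup $\Lambda_0\leq\Lambda$ lies outside $\PK(\Gamma)$. By Proposition~\ref{prop:bound}, every infinite index subgroup containing $\Lambda_0$ is a finite extension of $\Lambda_0$. Hence $\Lambda$ is finitely generated and quasi-maximal.
\end{proof}

\subsection{The Cantor-Bendixson rank}

We use a theorem of Bieri \cite[Section 8]{Bi}. Let $G$ be a finitely generated group of cohomological dimension $2$, and let $N\neq1$ be a finitely presented normal subgroup of infinite index. Then $G/N$ is virtually free.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $\Sub(\Gamma)^{(i)}$ for the $i$-th derived set. We have $\Sub(\Gamma)^{(1)}\subseteq\Subi(\Gamma)$.

Assume first that a finite index subgroup $\Gamma_0$ has a finitely generated normal subgroup $N$ with $\Gamma_0/N\simeq D_\infty$. Every subgroup containing $N$ is finitely generated, so $N\notin\PK(\Gamma)$. In $D_\infty$, the trivial subgroup is a limit of subgroups of order $2$, and each of those is a limit of finite index subgroups. Hence $N\in\Sub(\Gamma)^{(2)}$ and $\rkCB(\Gamma)\geq3$.

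We turn to the upper bounds. If $\PK(\Gamma)=\Subi(\Gamma)$, the rank is $1$. Otherwise $\Gamma$ is as in Theorem~\ref{thm:null}. Let $\Lambda\notin\PK(\Gamma)$ have infinite index; it is finitely generated and quasi-maximal. Let $\mathcal O$ be the set of infinite index subgroups containing $\Lambda$. This is a clopen neighborhood of $\Lambda$ in $\Subi(\Gamma)$.

By Proposition~\ref{prop:bound}, the index of $\Lambda$ in the members of $\mathcal O$ is bounded. So each $\Lambda'\in\mathcal O$ has a normal subgroup $N\leq\Lambda$ of bounded index in $\Lambda$, and only finitely many subgroups $N$ can occur. Fix one of them. Let $\Gamma_N\geq\Lambda$ be its normalizer in $\Gamma$, and let $\mathcal O_N=\{\Lambda'\in\mathcal O\colon\Lambda'\leq\Gamma_N\}$. The set $\mathcal O$ is the finite union of these closed sets.

If $[\Gamma_N:\Lambda]<\infty$, then $\mathcal O_N$ is finite. Otherwise $\Gamma_N$ has finite index in $\Gamma$, and $\Gamma_N/N$ is infinite and virtually free by Bieri's theorem. If it contained a free group of rank $2$, the preimage of that group would have Euler characteristic $-\chi(N)=\beta(N)>0$, contradicting \eqref{eq:integer}. So $\Gamma_N/N$ is virtually $\Z$. It has a finite normal subgroup $E$ with quotient $\Z$ or $D_\infty$.

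The members of $\mathcal O_N$ correspond to finite subgroups of $\Gamma_N/N$. If the quotient by $E$ is $\Z$, there are finitely many of them. If it is $D_\infty$, each element outside $E$ lies in only finitely many finite subgroups. In that case the accumulation points of $\mathcal O_N$ correspond to subgroups of $E$, so there are finitely many of them.

In all cases $\mathcal O$ has finitely many accumulation points, whence $\Lambda\notin\Sub(\Gamma)^{(3)}$. If $D_\infty$ never occurs, then $\mathcal O$ is finite and $\Lambda\notin\Sub(\Gamma)^{(2)}$. When it does occur, the kernel of $\Gamma_N\to D_\infty$ is a finite extension of $N$, so it is finitely generated. The theorem follows.
\end{proof}

\begin{remark}\label{rem:values}
The group $\BS(2,3)$ has rank $1$ by \cite{CGLS}. In $\BS(2,\pm2)$, the subgroup $\la b^2\ra$ is normal with quotient $\Z*\Z/2\Z$.

Sending $b$ to a translation and $t$ to a reflection defines an epimorphism $\BS(2,-2)\to D_\infty$. Its kernel maps isomorphically onto a finite index subgroup of $\Z*\Z/2\Z$, so it is finitely generated. Hence the rank is $3$.

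In the same way $\BS(2,2)$ surjects onto $\Z$ with finitely generated kernel. This kernel is neither isolated nor in the perfect kernel, so the rank is at least $2$. An epimorphism from a finite index subgroup onto $D_\infty$ kills the central powers of $b^2$ in that subgroup. It therefore factors through a virtually free group that is not virtually cyclic, and its kernel is not finitely generated. Hence the rank is $2$.
\end{remark}

\section{Dense orbits and isolated subgroups}

\subsection{Topological transitivity}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
An infinite one-relator group has no non-trivial finite normal subgroup, because its non-trivial torsion elements have finite centralizers \cite{LS}. So the first case follows from Proposition~\ref{prop:positive}.

In the second case we may assume that $\Gamma$ is torsion-free. Let $T$ be the tree of a one-edge splitting with edge group $\la c\ra\simeq\Z$. The action is minimal, and it is irreducible because $\Gamma$ is not solvable. By Lemma~\ref{lem:commensurated}, two edge stabilizers have trivial intersection. In particular the action is faithful. By Theorem~\ref{thm:AG}, it suffices to show that every $\Lambda\in\PK(\Gamma)$ is a limit of subgroups acting on $T$ with infinite quotient.

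Let $\Lambda_0\leq\Lambda$ be finitely generated, and assume that $\Lambda_0\bs T$ is finite. Then $\Gamma=\Lambda_0E\la c\ra$ for a finite set $E$. Every subgroup $\Lambda'\geq\Lambda_0$ is generated by $\Lambda_0$, by $\Lambda'\cap\la c\ra$, and by one element from each non-empty set $\Lambda'\cap e\la c\ra$ with $e\in E$. So all the subgroups containing $\Lambda$ are finitely generated, which contradicts $\Lambda\in\PK(\Gamma)$. Hence all the finitely generated subgroups of $\Lambda$ act with infinite quotient.
\end{proof}

\subsection{An isolated subgroup of infinite index}

The following construction is an algebraic version of the horizontal surfaces of Rubinstein and Wang \cite{RW}.

\begin{proposition}\label{prop:example}
The group $\Gamma=\la a,s\mid[a,s\inv as]\ra$ has a finitely generated maximal subgroup of infinite index.
\end{proposition}
\begin{proof}
Put $b=s\inv as$, so that $\Gamma$ is an HNN extension of $\la a,b\ra\simeq\Z^2$. Let $\Omega$ consist of two copies of $\Z$, whose elements we write $n_1$ and $n_2$. Define permutations of $\Omega$, acting on the right, by
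\begin{gather*}
n_1a=(n+1)_1,\quad n_2a=(n+2)_2,\quad n_1b=(n+2)_1,\quad n_2b=(n+1)_2,\\
n_1s=(2n)_1,\quad(2n)_2s=(2n+1)_1,\quad(2n+1)_2s=(n+1)_2.
\end{gather*}
Then $ab=ba$ and $as=sb$, so we get a transitive action of $\Gamma$. Let $\Lambda$ be a point stabilizer. Since $a$ has three orbits, $\Lambda$ acts cocompactly on the Bass-Serre tree. Its vertex stabilizers embed in $\Z^2$, so $\Lambda$ is finitely generated.

It remains to prove that the action is primitive. Let $\sim$ be an invariant equivalence relation other than equality. On each copy of $\Z$, it is either equality or a congruence. Each of $a^2b\inv$ and $a\inv b^2$ fixes one copy and translates the other by $3$. Consequently, if two points in different copies are equivalent, then $\sim$ is a congruence modulo $1$ or $3$ on both copies. If $0_2\sim m_2$ with $m\neq0$, then $0_2\sim(2m)_2$, and applying $s$ gives $1_1\sim(2m+1)_1$.

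In all cases, $\sim$ is the congruence modulo some $m\geq1$ on the first copy. Apply $s\inv$ to $0_1\sim m_1$. If $m$ were even, we would get $0_1\sim(m/2)_1$. So $m$ is odd and $0_1\sim(m-1)_2$, whence $m\in\{1,3\}$. If $m=3$, applying $a$ gives $1_1\sim4_2\sim1_2$. Applying $s$ then gives $2_1\sim1_2\sim1_1$, which is absurd. So $m=1$. Applying powers of $b$ to $0_1\sim0_2$ now shows that $\sim$ has a single class.
\end{proof}

\end{document}
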